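\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\B}{\overline{B}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\Sq}{\mathrm{Sq}}

\title[Pauli statistics]{Derived exterior squares and Pauli statistics of extended excitations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
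We determine which statistics of abelian excitations, of any dimension, can be realized by Pauli operators. On a triangulated sphere they form the quadratic part of the cohomology of an Eilenberg--Mac Lane space, and we give a formula on every closed oriented manifold.

We also decide whether Pauli statistics inject into the group of all statistics. They do for all these lattice models, but not for a twisted model on $SU(3)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $X$ be a triangulated $d$-manifold and let $G$ be a finite abelian group. In a lattice model of $p$-dimensional excitations with fusion group $G$, the states are labelled by the $G$-valued $p$-boundaries of $X$, and each $(p+1)$-simplex carries hopping operators which add its boundary to the label. Some products of hopping operators return a phase that no local perturbation can change. Examples are the exchange phase of particles \cite{LW} and the flipping phase of loops \cite{FHH}.

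Kobayashi, Li, Xue, Hsin and Chen \cite{KLXHC} and Xue \cite{Xue} turned this into a definition: every excitation model $m$ has a group $T^*(m)$ of \emph{statistics}. On a sphere they proposed that
$$T^*(m)\simeq H^{d+2}(K(G,d-p);U(1))\;.$$
Isomorphisms of this form have been proved for particular models, see \cite{Xue} and, for higher fusion groups, \cite{YC}.

In a stabilizer code the hopping operators are Pauli operators, so they commute up to scalars. Such codes realize all abelian twisted quantum doubles in dimension two \cite{Ellison}. In higher dimensions, Feng, Xue, Kobayashi, Hsin and Chen \cite{Pauli} introduced a group $T_P^*(m)$ of \emph{Pauli statistics}, with a map
$$c:T_P^*(m)\to T^*(m)\;.$$
They computed it in a number of cases and constructed infinite families of examples. They observed that $c$ is not always onto. They also pointed out that a kernel would mean that some Pauli realizations can be trivialized only by non-Pauli transformations. As far as we know, three problems have remained open: to compute $T_P^*(m)$ in general, to decide whether $c$ is injective, and to describe its image.

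\subsection{}
We obtain the following results. Excitations of several dimensions may be present at the same time, and the triangulation is arbitrary.
\begin{enumerate}
\item[(1)] We compute the Pauli statistics on every closed oriented manifold, and we prove that $c$ is injective there (theorem \ref{thm-manifold}). On a sphere the result is a closed formula (theorem \ref{thm-formula}). For $G=\Z/N$ it is the cyclic group $\Pi(N,p,d)$ of order
$$\begin{cases}
1&\text{if } d\le 2p,\\
N&\text{if $p$ is even and } d=2p+1,\\
N\gcd(2,N)&\text{if $p$ is even and } d=2p+2,\\
\gcd(2,N)&\text{otherwise.}
\end{cases}$$
\item[(2)] On a sphere, a statistic is Pauli if and only if it vanishes on the homology classes of weight at least $3$ (theorem \ref{thm-sphere}).
\item[(3)] The map $c$ is not injective for all excitation models. We give a counterexample on $SU(3)$ (theorem \ref{thm-SU3}).
\item[(4)] A statistic which is nonzero in weight greater than $k$ cannot be realized by operators generating a nilpotent group of class $k$ (theorem \ref{thm-class}). We prove the converse only for $k=2$, which is the Pauli case.
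\end{enumerate}

\subsection{}
Here is an outline of the argument.

\subsubsection{Relations between hopping operators}
In part \ref{part-1} we attach to any model a sheaf $Z$ of free abelian groups, which records the closed products of hopping operators. Pauli statistics are dual to a cohomology group of $\Lambda^2Z$. General statistics are related to the bar complex of $Z$, whose second homology is $\Lambda^2Z$.

\subsubsection{Descent}
In part \ref{part-2} we show that on a manifold $Z$ can be replaced by a constant complex, even after applying a nonadditive functor. This is a lattice form of the descent equations for anomalies. The bar complex then becomes the chain complex of an Eilenberg--Mac Lane space, and $\Lambda^2$ picks out its part of weight two.

\subsubsection{Splitting}
For a constant complex the weight two part splits off, which gives the injectivity of $c$. For a twisted complex, Steenrod squares can prevent this splitting. The counterexample and the final statements are in part \ref{part-3}.

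\subsection{Conventions}
Complexes are homologically graded, and $V[i]_j=V_{j-i}$. We write $t_{\ge j}V$ for the canonical truncation and $V_{\ge j}$ for the brutal one. The augmentation ideal of a group ring is $I$, the normalized bar complex of a group $L$ is $\B(L)$, and $[g,h]=ghg^{-1}h^{-1}$. The letter $\ell$ denotes a prime.

Let $\Theta$ be a functor from abelian groups to abelian groups or to complexes, and let $V$ be a complex in nonnegative degrees. We denote by $\Theta\{V\}$ the total complex obtained by applying $\Theta$ to the simplicial group associated to $V$ by the Dold--Kan correspondence. This construction takes chain homotopy equivalences to quasi-isomorphisms \cite{DP}. If $V$ is a free resolution of a graded group $\G$, we write $L\Theta\,\G$ for $\Theta\{V\}$ and $L_i\Theta\,\G$ for its homology.

\part{General excitation models}\label{part-1}

In this part $X$ is any finite simplicial complex. We express statistics in terms of sheaf cohomology on $X$.

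\section{Recollections of excitation models}

\subsection{Realizations}
We use the following formulation of the definitions of \cite{Xue,Pauli}. Only the pattern of intersections of the supports plays a role, so we take them to be simplices.

\begin{definition}
An \emph{excitation model} $m$ on $X$ consists of a finite set $S$, a nonempty simplex $\supp(s)$ for each $s\in S$, and a surjection $\partial$ from the free abelian group $F$ on $S$ onto a finite abelian group $A$. A \emph{realization} is a family of unitary operators $U(s)$ on $\mathbb{C}[A]$ such that:
\begin{itemize}
\item[(i)] $U(s)$ sends each basis vector $|a\rangle$ to a multiple of $|a+\partial s\rangle$;
\item[(ii)] $[U(s_k),[\dots,[U(s_2),U(s_1)]]]=1$ whenever the supports of $s_1,\dots,s_k$ have no common vertex.
\end{itemize}
A realization is \emph{located at} a vertex $v$ if $U(s)$ commutes with all the $U(t)$ whenever $v\notin\supp(s)$. It is \emph{Pauli} if all the $[U(s),U(t)]$ are scalars.
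\end{definition}

Realizations form an abelian group under multiplication of matrix coefficients.

\begin{definition}
The group $T^*(m)$ is the group of realizations, modulo the subgroup generated by those located at a vertex. The group $T_P^*(m)$ is the group of Pauli realizations, modulo the subgroup generated by the Pauli realizations located at a vertex. The inclusion induces the map $c$.
\end{definition}

\begin{remark}
Put $Z=\ker\partial$. The commutators of a Pauli realization define an alternating form $\varphi$ on $F$ which is trivial on $\Lambda^2Z$. As $Z$ has finite index, the values of $\varphi$ are $N$-th roots of unity for some $N$. Such a form always comes from Pauli operators on qudits. Place a qudit $\mathbb{C}^N$ at each $s$, order $S$, and let $U(s)$ be the shift at $s$ times suitable powers of the clock operators at the $t<s$ with $\varphi(s,t)\neq1$. The products indexed by $Z$ commute, and a joint eigenvector serves as $|0\rangle$.
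\end{remark}

\subsection{The dual groups}
Let $\Phi$ be the free group on $S$ and let $\Phi_0$ be the kernel of $\Phi\to A$. Conjugation makes
$$M=[\Phi,\Phi]/[\Phi_0,\Phi_0]$$
a $\Z[A]$-module. Let $M_\nl$ be the submodule generated by the commutators appearing in (ii). Reduction modulo the third term of the lower central series gives
$$\overline{M}:=M/IM=\Lambda^2F/\Lambda^2Z\;.$$
The image $\overline{M}_\nl$ of $M_\nl$ is spanned by the $s\wedge t$ with disjoint supports.

For a simplex $\sigma$, possibly empty, let $F^\sigma$ be the quotient of $F$ by the $s$ whose support does not contain $\sigma$. Let $Z^\sigma$ be the image of $Z$ in $F^\sigma$, and let $A^\sigma=F^\sigma/Z^\sigma$. We define $\Phi^\sigma$, $\Phi_0^\sigma$, $M^\sigma$ and $\overline{M}{}^\sigma$ from the surjection $F^\sigma\to A^\sigma$ as above.

\begin{lemma}\label{lm-dual}
The groups $T^*(m)$ and $T_P^*(m)$ are the Pontryagin duals of
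$$T=\ker\Big(M/M_\nl\to\bigoplus_v M^v\Big)\;,\qquad T_P=\ker\Big(\overline{M}/\overline{M}_\nl\to\bigoplus_v\overline{M}{}^v\Big)\;,$$
and $c$ is dual to the natural map $T\to T_P$.
\end{lemma}

\begin{proof}
For operators satisfying (i), the group $\Phi_0$ acts on $|0\rangle$ by a character. Let $\chi$ be its restriction to $M$. Every character of $M$ occurs: extend it to $\Phi_0$ and induce to $\Phi$. An element of $[\Phi,\Phi]$ acts diagonally, and its eigenvalues are the values of $\chi$ on its $A$-translates. So (ii) holds if and only if $\chi$ kills $M_\nl$, and the realization is Pauli if and only if $\chi$ kills $IM$. If $\chi=1$ the operators commute, so the realization is Pauli and located at every vertex.

A realization is located at $v$ if and only if $\chi$ kills the submodule generated by the $[s,t]$ with $v\notin\supp(s)$. The quotient by this submodule is $M^v$. Indeed, making these $s$ central turns $\Phi$ into the product of $\Phi^v$ and an abelian group. The commutator subgroups of $\Phi$ and $\Phi_0$ then become those of $\Phi^v$ and $\Phi_0^v$. The lemma follows by duality.
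\end{proof}

\section{Sheaves on a simplicial complex}

A \emph{sheaf} $V$ is a functor $\sigma\mapsto V^\sigma$ from the poset of simplices of $X$, including the empty one, to abelian groups. Thus $F$, $Z$, $A$ and $M$ are sheaves. We denote by $\tH^*(V)$ the cohomology of the \v{C}ech complex
$$V^\emptyset\to\bigoplus_{\dim\sigma=0}V^\sigma\to\bigoplus_{\dim\sigma=1}V^\sigma\to\cdots,$$
whose first term is in cohomological degree $-1$. We denote by $H^*(V)$ the cohomology obtained by omitting this term. It is the derived limit of $V$ over the nonempty simplices. For constant sheaves these are the reduced and the unreduced cohomology of $X$.

We use the same notation for the hypercohomology of complexes of sheaves. If $V$ is a complex in nonnegative degrees, then
\begin{equation}\label{eq-red}
\tH^0(V)=\mathrm{coker}\big(H_0(V^\emptyset)\to H^0(V)\big)\;,\qquad \tH^i(V)=H^i(V)\text{ for $i\ge1$.}
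\end{equation}

Call a sheaf \emph{soft} if $\tH^i(V)=0$ for $i\ge0$. For an abelian group $L$ and a simplex $\tau$, possibly empty, the \emph{elementary sheaf} $L_\tau$ has value $L$ on the faces of $\tau$ and zero elsewhere. Its cohomology $\tH^*$ vanishes if $\tau\ne\emptyset$, and is $L$ in degree $-1$ if $\tau=\emptyset$. So it is soft. The tensor product of an elementary sheaf with an elementary or a constant sheaf is elementary.

\begin{lemma}\label{lm-soft}
Let $V$ be a complex of soft sheaves in nonnegative degrees. Then $\tH^i(V)=0$ for $i\ge0$, and $\tH^{-1}(V_0)\to\tH^{-1}(V)$ is onto.
\end{lemma}

\begin{proof}
The \v{C}ech double complex has finitely many columns, and the \v{C}ech cohomology of each $V_j$ lies in degree $-1$. Hence $\tH^i(V)$ is the homology in degree $-1-i$ of the complex $j\mapsto\tH^{-1}(V_j)$.
\end{proof}

\begin{lemma}\label{lm-cross}
Let $V=V'\oplus\bigoplus_{e\in J}(L_e)_{\tau_e}$, with $V'$ constant and $J$ finite. For every functor $\Theta$ with values in abelian groups, the map $\Theta(V)\to\Theta(V')$ is onto, and its kernel is a direct sum of elementary sheaves.
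\end{lemma}

\begin{proof}
Let $\pi_e$ be the idempotent of $V^\emptyset$ which kills the summand $L_e$. The commuting idempotents $\Theta(\pi_e)$ split $\Theta(V^\emptyset)$ into summands $\Theta_{J'}$, for $J'\subset J$. On $\Theta_{J'}$, the map $\Theta(\pi_e)$ is zero if $e\in J'$ and is the identity otherwise.

The group $V^\sigma$ is the retract of $V^\emptyset$ defined by the product of the $\pi_e$ with $\sigma\not\subset\tau_e$. So $\Theta(V^\sigma)$ is the sum of the $\Theta_{J'}$ such that $\sigma\subset\bigcap_{e\in J'}\tau_e$. The summand $J'=\emptyset$ is $\Theta(V')$, and the others are elementary.
\end{proof}

\section{Statistics and the bar complex}\label{sec-bar}

For a free abelian group $L$ and $j\ge2$, put $\Theta_j(L)=(t_{\ge j}\B(L))[-2]$. Since $H_i(\B(L))=\Lambda^iL$, there is a natural map $\Theta_2(L)\to\Lambda^2L$.

Let $Q=\Z[A]\otimes\Lambda^*F$ be the Koszul complex whose differential $d$ sends $s$ to $u_s=[\partial s]-1$. It is the cubical chain complex of the torus $(F\otimes\mathbb{R})/Z$. The same construction on each simplex makes $Q$ a complex of sheaves.

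We have $Q=\Z\otimes_{\Z[Z]}\widetilde{Q}$, where $\widetilde{Q}=\Z[F]\otimes\Lambda^*F$ is a free resolution of $\Z$ over $\Z[F]$. So the two-sided bar construction $B(\Z,\Z[Z],\widetilde{Q})$ maps quasi-isomorphically to both $Q$ and $\B(Z)$, naturally in $\sigma$. We use this to identify
$$Q^{(j)}:=(t_{\ge j}Q)[-2]\simeq\Theta_j(Z)\;.$$

The $1$-skeleton of the torus is the Cayley graph of $A$, with fundamental group $\Phi_0$. Therefore $M$ is the kernel of the map from the first homology of this graph to that of the torus, that is, $M=dQ_2$. The commutator $[s_k,[\dots,[s_2,s_1]]]$ corresponds to $d(u_{s_k}\cdots u_{s_3}\otimes s_2\wedge s_1)$.

Put $E=Q_{\ge2}[-2]$. The augmentation of $\Z[A]$ induces a morphism of short exact sequences of complexes of sheaves:
\begin{equation}\label{eq-ses}
\begin{array}{ccccccccc}
0&\to&Q^{(2)}&\to&E&\to&M&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
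0&\to&\Lambda^2Z&\to&\Lambda^2F&\to&\overline{M}&\to&0\;.
\end{array}
\end{equation}
The left arrow is the natural map $\Theta_2(Z)\to\Lambda^2Z$, because the augmentation $Q\to\Lambda^*F$ is induced by the covering of $(F\otimes\mathbb{R})/F$ by our torus.

\begin{proposition}\label{prop-general}
The connecting maps of \eqref{eq-ses} induce a map $\delta:T\to\tH^0(\Theta_2(Z))$ and an isomorphism $T_P\simeq\tH^0(\Lambda^2Z)$. The map $T\to T_P$ is the composite of $\delta$ with $\tH^0(\Theta_2(Z))\to\tH^0(\Lambda^2Z)$.
\end{proposition}

\begin{proof}
Write $\Z[F]$ as the tensor product of the rings $\Z[s^{\pm1}]=\Z\oplus(s-1)$. This decomposes $\Z[F]\otimes\Lambda^2F$ into elementary sheaves. It shows that $\tH^{-1}(\Z[F]\otimes\Lambda^2F)$ is the $\Z[F]$-module generated by the elements
$$(s_k-1)\cdots(s_3-1)\otimes s_2\wedge s_1$$
for which the supports have no common vertex. So the image of this group in $M$ is $M_\nl$. Since $\Z[F]\otimes\Lambda^2F\to M$ factors through $E$, the connecting map is defined on $T=\tH^{-1}(M)/M_\nl$.

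Likewise $\Lambda^2F$ is soft, and the image of $\tH^{-1}(\Lambda^2F)$ in $\overline{M}$ is $\overline{M}_\nl$. The long exact sequence of the second row gives the isomorphism. The last assertion is the naturality of connecting maps.
\end{proof}

\part{Lattice models}\label{part-2}

In this part $X$ is a triangulated closed connected oriented manifold of dimension $d\ge1$. For $0\le p<d$ we fix a finite abelian group $G_p$, possibly zero, with a finite generating set.

The \emph{lattice model} has one element of $S$ for each $(p+1)$-simplex, with a chosen orientation, and each generator of $G_p$. Its support is the simplex. The group $A$ is the sum of the groups of $G_p$-valued $p$-boundaries, and $\partial$ is the simplicial boundary. We put
$$\G=\bigoplus_pG_p[d-p-1]\;,\qquad K=\prod_pK(G_p,d-p)\;.$$
We say that $X$ is a \emph{homology sphere} if it has the integral homology of $S^d$.

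\section{Descent}

\subsection{Local resolutions}

\begin{lemma}\label{lm-res}
There are complexes of sheaves in nonnegative degrees $\cA$ and $\cZ$, with augmentations $\cA\to A$ and $\cZ\to Z$, which have the following properties.
\begin{itemize}
\item[(i)] The augmentations are chain homotopy equivalences on every nonempty simplex. If $X$ is a homology sphere, this also holds on the empty simplex.
\item[(ii)] Each term is a finite sum of constant and elementary sheaves. The terms of $\cZ$ have finitely generated free values. The sheaf $\cA_0$ is the sum of the sheaves of $G_p$-valued $(p+1)$-chains.
\item[(iii)] The projection onto the constant summands is a chain map $\cZ\to\cG$, where $\cG$ is a free resolution of $\G$.
\end{itemize}
\end{lemma}

\begin{proof}
By taking direct sums we may assume that there is a single group $G=G_p$. Let $P=(P_1\to P_0)$ be its free resolution, with $P_0$ free on the chosen generators.

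Let $C^\sigma$ be the quotient of the simplicial chain complex of $X$ by the simplices which do not contain $\sigma$. Each $C_i$ is a sum of elementary sheaves. For $\sigma\neq\emptyset$, the complex $C^\sigma$ computes the local homology of $X$. Add a constant sheaf $\Z$ in degree $d+1$, mapping to the fundamental cycle. The resulting complex $\widehat{C}$ is exact on nonempty simplices.

Put $R=\widehat{C}_{\ge p+1}[-p-1]$. For $\sigma\ne\emptyset$, the complex $R^\sigma$ is a free resolution of the group $B^\sigma$ of $p$-boundaries, and $B^\sigma$ is a direct summand of $C_p^\sigma$. The same holds for $\sigma=\emptyset$ if $X$ is a homology sphere. Define
$$\cA=R\otimes G\;,\qquad\cZ=(R\otimes P)_{\ge1}[-1]\;.$$

For the simplices just considered, $(R\otimes P)^\sigma$ is a free resolution of $B^\sigma\otimes G$, with $F^\sigma$ in degree zero. So the image of $\cZ_0^\sigma$ in $F^\sigma$ is the kernel of $F^\sigma\to C_p^\sigma\otimes G$. This kernel contains $Z^\sigma$. Conversely it is contained in $Z^\sigma$, because $\cZ_0^\emptyset$ maps into $Z^\emptyset$ and onto $\cZ_0^\sigma$. Hence $\cZ^\sigma$ is a free resolution of the free group $Z^\sigma$, and $A^\sigma=B^\sigma\otimes G$. This gives (i). Properties (ii) and (iii) hold by construction, with $\cG=P[d-p-1]$.
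\end{proof}

\begin{proposition}\label{prop-delta}
For every functor $\Theta$ from abelian groups to abelian groups and every $j\ge1$, the sheaf $\Theta(A)\otimes\Lambda^jF$ is soft. The map $\delta:T\to\tH^0(\Theta_2(Z))$ is an isomorphism.
\end{proposition}

\begin{proof}
By lemma \ref{lm-cross}, the terms of $V=\Theta\{\cA\}\otimes\Lambda^jF$ are sums of elementary sheaves. The map $V\to\Theta(A)\otimes\Lambda^jF$ is a quasi-isomorphism on nonempty simplices. By \eqref{eq-red} it is onto on $\tH^i$ for $i\ge0$. So the first assertion follows from lemma \ref{lm-soft}.

In particular the terms of $E$ are soft. Hence $\tH^0(E)=0$, and $\delta$ is onto. By lemma \ref{lm-soft}, the image of $\tH^{-1}(E)$ in $M$ is that of $\tH^{-1}(Q_2)$. It remains to show that $\tH^{-1}(\Z[F]\otimes\Lambda^2F)$ maps onto $\tH^{-1}(Q_2)$.

Take $\Theta=\Z[-]$ and $j=2$. An element of $\tH^{-1}(Q_2)$ lifts to $H_0(V^\emptyset)$. The lift vanishes in $H^0(V)=H^0(Q_2)$, so it comes from $\tH^{-1}(V)$, and hence from $\tH^{-1}(V_0)$.

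Now $V_0=\Z[\cA_0]\otimes\Lambda^2F$ is a quotient of $\Z[F]\otimes\Lambda^2F$. For each simplex $\tau$, killing the generators with support $\tau$ defines an idempotent of both sheaves, and the quotient map commutes with these idempotents. So it respects the decompositions into elementary sheaves which they define, as in lemma \ref{lm-cross}. It is therefore onto on $\tH^{-1}$.
\end{proof}

\subsection{Passage to constant coefficients}

\begin{proposition}\label{prop-descent}
Let $\Theta$ be a functor from finitely generated free abelian groups to complexes in nonnegative degrees. There is a surjection, natural in $\Theta$,
$$\tH^0(L\Theta\,\G)\twoheadrightarrow\tH^0(\Theta(Z))\;.$$
If $X$ is a homology sphere, it is bijective and its source is $L_d\Theta\,\G$.
\end{proposition}

\begin{proof}
Consider the maps of complexes of sheaves
\begin{equation}\label{eq-zigzag}
\Theta(Z)\xleftarrow{\ \epsilon\ }\Theta\{\cZ\}\xrightarrow{\ \rho\ }\Theta\{\cG\}=L\Theta\,\G\;.
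\end{equation}
Apply lemma \ref{lm-cross} in each degree. It shows that $\rho$ is onto and that $\ker\rho$ is a complex of soft sheaves in nonnegative degrees. By lemma \ref{lm-soft}, $\rho$ is bijective on $\tH^0$.

The map $\epsilon$ is a quasi-isomorphism on nonempty simplices, so it is onto on $\tH^0$ by \eqref{eq-red}. For a homology sphere it is a quasi-isomorphism on all simplices. In that case the reduced cochain complex of $X$ is equivalent to $\Z[-d]$, which identifies the source.
\end{proof}

\section{Weights in the homology of $K$}

\subsection{The weight filtration}
The complex $\B\{\cG\}$ computes the homology of the classifying space of the simplicial group associated to $\cG$. This space is equivalent to $K$. The subcomplexes $(t_{\ge j}\B)\{\cG\}$ form a filtration, with quotients quasi-isomorphic to $(L\Lambda^j\G)[j]$. Its spectral sequence was studied by Breen \cite{Breen}. We write $W_jH_m(K)$ for the image of the homology of the $j$-th subcomplex, and call it the part of \emph{weight at least $j$}.

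We need two classical isomorphisms:
\begin{equation}\label{eq-DP}
H_m(K)\simeq\bigoplus_{j\ge0}L_mS^j(\G[1])\;,\qquad L_mS^j(\G[1])\simeq L_{m-j}\Lambda^j\G\;.
\end{equation}
The first one is not natural. It is \cite[4.16]{DP} for a single Eilenberg--Mac Lane space, and it extends to products by the K\"unneth formula. The second one is the d\'ecalage isomorphism \cite[I.4.3.2]{Illusie}.

\begin{proposition}\label{prop-split}
For $m\ge1$, we have $W_jH_m(K)/W_{j+1}H_m(K)\simeq L_{m-j}\Lambda^j\G$, and each $W_jH_m(K)$ is a direct summand of $H_m(K)$. For $j\ge2$, the map $L_{m-2}\Theta_j\G\to W_jH_m(K)$ is bijective. The map $L\Theta_2\G\to L\Lambda^2\G$ has a section in the derived category of abelian groups.
\end{proposition}

\begin{proof}
All the groups involved are finite. By \eqref{eq-DP}, the homology of the graded quotients has the same total order in each positive degree as $H_m(K)$. So the spectral sequence degenerates. This gives the description of the quotients and the bijections.

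Write $H=H_m(K)$, and let ${}_NH$ be its $N$-torsion subgroup. By \eqref{eq-DP}, $H$ is abstractly isomorphic to its associated graded group. Hence
$$|{}_NH|\le|{}_NW_j|\cdot|{}_N(H/W_j)|\le\prod_i|{}_N(W_i/W_{i+1})|=|{}_NH|\;.$$
So ${}_NH\to{}_N(H/W_j)$ is onto for every $N$. Lifting generators of the cyclic summands of $H/W_j$ splits $H\to H/W_j$.

In particular $W_3$ is a summand of $W_2$, so $L\Theta_2\G\to L\Lambda^2\G$ is split onto on each homology group. Every complex of abelian groups is equivalent to the sum of its shifted homology groups. The splittings therefore come from a map $L\Lambda^2\G\to L\Theta_2\G$ whose composite with our map is a quasi-isomorphism.
\end{proof}

\subsection{Explicit computations in weight two}
The derived functors of quadratic functors are known, see \cite{BP}. We include the short computation which we need.

\begin{lemma}\label{lm-cyclic}
For $n=d-p\ge1$, the group $L_{d+2}S^2(\Z/N[n])$ is the group $\Pi(N,p,d)$ of the introduction.
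\end{lemma}

\begin{proof}
The complex $LS^2(\Z[n])$ computes the reduced homology of
$$(S^n\wedge S^n)/\mathfrak{S}_2=\Sigma^{n+1}\mathbb{RP}^{n-1}\;.$$
This is $\Z/2$ in the degrees $n+2,n+4,\dots$ which are less than $2n$, together with $\Z$ in degree $2n$ if $n$ is even.

The resolution $\Z\xrightarrow{N}\Z$ gives a spectral sequence with three columns $0,1,2$. They are the homology of $LS^2(\Z[n])$, of $\Z[2n+1]$ and of $LS^2(\Z[n+1])$. For $N=1$ the abutment is zero. This forces $d^1$ to be multiplication by $\pm2$ from column $1$ to column $0$ if $n$ is even, and an isomorphism from the $\Z$ in column $2$ to column $1$ if $n$ is odd. It also forces all the remaining terms to cancel through $d^2$.

There is a map from the resolution for $1$ to the resolution for $N$ which acts on the columns by $N^2$, $N$ and $1$. So for general $N$, the differential $d^1$ is multiplied by $N$ and $d^2$ is multiplied by $N^2$. What survives is:
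\begin{itemize}
\item $\Z/\gcd(2,N)$ in each degree $m$ with $n+2\le m<2n$;
\item for $n$ even, $\Z/(N\gcd(2,N))$ in degree $2n$ and $\Z/\gcd(2,N)$ in degree $2n+1$;
\item for $n$ odd, $\Z/\gcd(2,N)$ in degree $2n$ if $n\ge3$, and $\Z/N$ in degree $2n+1$.
\end{itemize}
At most one column survives in each degree. Now take $m=n+p+2$.
\end{proof}

\subsection{Explicit computations in all weights}\label{subsec-words}
Let $\mathcal{P}_n(x,y)$ be the Poincar\'e series of the derived symmetric algebra of $\F_\ell[n]$ over $\F_\ell$, where $x$ records the degree and $y$ the weight. We have $\mathcal{P}_1=1+xy$. For $n\ge2$ this algebra is computed by an $n$-fold bar construction. Its homology is given with weights by Touz\'e \cite[Thm 10.14]{Touze}, who refines Cartan's computation \cite{Cartan}. We recall the result.

For odd $\ell$, an admissible word is a word in the letters $\sigma,\gamma,\phi$ which starts with $\sigma$ or $\phi$, ends with $\sigma$, and has an even number of $\sigma$ to the right of each $\gamma$ or $\phi$. For $\ell=2$, it is a word in $\sigma,\gamma$ which starts with $\sigma$ and ends with $\sigma\sigma$. The empty word has degree zero, and
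$$|\sigma\alpha|=1+|\alpha|\;,\qquad|\gamma\alpha|=\ell|\alpha|\;,\qquad|\phi\alpha|=2+\ell|\alpha|\;.$$
The weight of $\alpha$ is $w(\alpha)=\ell^t$, where $t$ is the number of letters other than $\sigma$. Then $\mathcal{P}_n$ is a product over the admissible words having $n$ letters other than $\gamma$. The factor is $1+x^{|\alpha|}y^{w(\alpha)}$ if $\ell$ and $|\alpha|$ are odd, and $(1-x^{|\alpha|}y^{w(\alpha)})^{-1}$ otherwise.

\begin{lemma}\label{lm-series}
Let $r_p$ be the $\ell$-rank of $G_p$, and let $\rho_{m,j}$ be the $\ell$-rank of $W_jH_m(K)/W_{j+1}H_m(K)$. Then
$$1+(1+x)\sum_{m,j\ge1}\rho_{m,j}x^my^j=\prod_p(\mathcal{P}_{d-p}\mathcal{P}_{d-p+1})^{r_p}\;.$$
\end{lemma}

\begin{proof}
By proposition \ref{prop-split}, \eqref{eq-DP} and universal coefficients, the left side is the Poincar\'e series of $LS^*(\G[1])\otimes\F_\ell$. Symmetric algebras commute with base change and turn sums into tensor products. Finally $\cG[1]\otimes\F_\ell$ is equivalent to $\bigoplus_p(\F_\ell[d-p]\oplus\F_\ell[d-p+1])^{r_p}$.
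\end{proof}

\part{Pauli statistics}\label{part-3}

We first show that $c$ can have a kernel. We then assemble the results on lattice models.

\section{A twisted model on $SU(3)$}

Let $X$ be a triangulation of the $8$-manifold $SU(3)$, with ordered vertices. Recall that $H^*(X;\F_2)=\Lambda(x_3,x_5)$, with $\Sq^2x_3=x_5$. Choose a cocycle $\xi$ representing $x_3$. In this section $C$ denotes the sheaf of simplicial chains with coefficients in $\F_2$. Define a complex of sheaves $D$ by
$$D_i=C_{i+7}\oplus C_{i+5}\;,\qquad\partial(a,b)=(\partial a,\ \partial b+a\cap\xi)\;.$$
This makes sense because the cap product of a simplex with $\xi$ is a multiple of one of its faces.

Let $m_1$ be the model whose operators are the simplices of dimensions $7$ and $5$, with $\partial:F_1\to\partial D_0^\emptyset$ as above. Let $m_2$ be the lattice model with the single group $G_5=\Z/2$. Let $m$ be their sum, so that $S=S_1\sqcup S_2$ and $Z=Z_1\oplus Z_2$.

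\begin{theorem}\label{thm-SU3}
For this model, $c:T_P^*(m)\to T^*(m)$ is not injective.
\end{theorem}

The obstruction is a relation which is not preserved by Steenrod squares, an idea familiar from Carlsson's counterexample on equivariant Moore spaces \cite{Carlsson}.

\begin{proof}
We work in the derived category of sheaves on the nonempty simplices.

{\bf Step 1: the twisting.} The fundamental cycle identifies $C$ with $\F_2[8]$. So we have a triangle
$$\F_2[3]\to D\xrightarrow{\ q\ }\F_2[1]\to\F_2[4]\;.$$
The last map is a class in $H^3(X;\F_2)$. On the hypercohomology of $C$, which is the homology of $X$, it acts by cap product with $\xi$. So it is nonzero, and it equals $x_3$.

{\bf Step 2: a class in $H^0(Z_1\otimes Z_2)$.} Call a complex \emph{negligible} if it is obtained by finitely many extensions from elementary sheaves placed in nonnegative degrees. Such a complex has $H^1=0$. Its derived tensor product with a negligible complex, or with a constant sheaf in a nonnegative degree, is negligible.

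Reduction modulo $2$ gives a map $f_1:Z_1\to D$. Since $H_0(D^\sigma)=0$, the sheaf $Z_1$ maps onto the $0$-cycles of $D$, with kernel $2F_1$. As $D^\sigma$ has no homology in degrees $\le0$, the fibre of $f_1$ is an extension of $D_{\ge1}[-1]$ by $2F_1$. So it is negligible. Lemma \ref{lm-res} gives a map $f_2:Z_2\to\F_2[2]$, also with negligible fibre.

By step 1, $Z_1$ is obtained by extensions from a negligible complex and from $\F_2[1]$ and $\F_2[3]$. So the fibre of $f_1\otimes f_2$ is negligible. Hence the first map below is onto:
$$H^0(Z_1\otimes Z_2)\to H^2(D\otimes^L_\Z\F_2)\to H^2(D)\xrightarrow{\ q\ }H^3(X;\F_2)\;.$$
The second map is induced by multiplication, which has a section. The third map is onto because $H^6(X;\F_2)=0$. Choose $w\in H^0(Z_1\otimes Z_2)$ with image $x_3$.

{\bf Step 3: a relation.} Let $Y$ be the homotopy colimit of the classifying spaces $BZ_1^\sigma$. It maps to $X$. The classes in $H^i(Y;\F_2)$ are the $\F_2$-linear morphisms $\B(Z_1)\otimes\F_2\to\F_2[i]$, and this identification is compatible with the action of $H^*(X;\F_2)$.

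Let $\lambda:\B(Z_1)\to Z_1[1]$ be the linearization map, which sends the bar $[z]$ to $z$. Let $\iota\in H^2(Y;\F_2)$ be the class defined by $qf_1\lambda$. It factors through $D[1]$, so $x_3\iota=0$ by step 1. Since $\Sq^1x_3=0$ and $\Sq^2\iota=\iota^2$, the Cartan formula gives
$$0=\Sq^2(x_3\iota)=x_5\iota+x_3\iota^2=x_5\iota\;.$$

{\bf Step 4: conclusion.} Suppose that $c$ is injective, so that $T\to T_P$ is onto. By proposition \ref{prop-general}, $\Theta_2(Z)\to\Lambda^2Z$ is onto on $\tH^0$. It is then onto on $H^0$, by \eqref{eq-red} and the equality $H_0(\Theta_2(Z^\emptyset))=\Lambda^2Z^\emptyset$. As $Z_1\otimes Z_2$ is a summand of $\Lambda^2Z$, the class $w$ lifts to $H^0(\Theta_2(Z))$.

The Alexander--Whitney map and the linearizations give chain maps
$$\B(Z)\to\B(Z_1)\otimes Z_2[1]\xrightarrow{\ \lambda\otimes1\ }Z_1[1]\otimes Z_2[1]\;.$$
On second homology their composite is, up to sign, the projection $\Lambda^2Z\to Z_1\otimes Z_2$. So $w$ lifts to $H^0(\B(Z_1)\otimes Z_2[-1])$. Applying $f_2$, we get a class $h\in H^1(\B(Z_1)\otimes\F_2)$ with $\iota(h)=x_3$. By step 3, $x_5x_3=(x_5\iota)(h)=0$. This is false in $H^*(X;\F_2)$.
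\end{proof}

\section{Final results}

\subsection{Statement of the results}
We return to the lattice models and the notation of part \ref{part-2}. The wedge product and the shuffle map define a morphism $\cG\otimes\cG\to L\Lambda^2\G$. So two elements of
$$H^0(\cG)=\bigoplus_pH^{d-p-1}(X;G_p)$$
have a product in
$$H^0(L\Lambda^2\G)\simeq\bigoplus_iH^i(X;L_i\Lambda^2\G)\;.$$

\begin{theorem}[Manifolds]\label{thm-manifold}
For every lattice model on a triangulated closed connected oriented manifold, $c$ is injective. The group $T_P^*(m)$ is dual to the quotient of $H^0(L\Lambda^2\G)$ by the subgroup generated by these products. In particular it depends neither on the triangulation nor on the generating sets.
\end{theorem}

\begin{theorem}[The image of $c$]\label{thm-sphere}
Let $X$ be a homology sphere. There is an isomorphism $T^*(m)\simeq H^{d+2}(K;U(1))$ under which $c$ identifies $T_P^*(m)$ with the annihilator of $W_3H_{d+2}(K)$. This subgroup is a direct summand, dual to $L_d\Lambda^2\G$.
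\end{theorem}

\begin{theorem}[Closed formula]\label{thm-formula}
Let $X$ be a homology sphere. Write the fusion groups as sums of cyclic groups $\Z/N_i$, the $i$-th one being a summand of $G_{p_i}$. Then
$$T_P^*(m)\simeq\bigoplus_i\Pi(N_i,p_i,d)\ \oplus\bigoplus_{\substack{i<j\\ p_i+p_j\in\{d-2,\,d-1\}}}\Z/\gcd(N_i,N_j)\;.$$
\end{theorem}

\begin{theorem}[Higher nilpotency class]\label{thm-class}
Let $X$ be a homology sphere and let $k\ge2$. If the operators of a realization generate a nilpotent group of class at most $k$, then its statistic vanishes on $W_{k+1}H_{d+2}(K)$.
\end{theorem}

For instance, theorem \ref{thm-class} applies when each hopping operator is a product of qudit shifts and of a diagonal gate whose phase is a polynomial of degree at most $k-1$. Indeed, a commutator with such an operator lowers the degree of a diagonal gate by one.

\begin{corollary}\label{cor-list}
Let $X$ be a homology sphere. All statistics are Pauli if and only if, for every prime $\ell$, the numbers $\rho_{d+2,j}$ of lemma \ref{lm-series} vanish for $j\ge3$. Assume now that there is a single fusion group $G=G_p$, and that $d\ge p+2$.
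\begin{itemize}
\item[(a)] If $p\le1$, all statistics are Pauli.
\item[(b)] If $\ell$ divides $|G|$ and $p=2\ell^r-4$ with $\ell^r\ge3$, some statistic has no realization of nilpotency class less than $\ell^r$.
\end{itemize}
\end{corollary}

\subsection{Proof of the results}
\

{\bf Step 1: injectivity.} Propositions \ref{prop-general}, \ref{prop-delta} and \ref{prop-descent} give a commutative square with surjective vertical arrows:
\begin{equation}\label{eq-square}
\begin{array}{ccc}
\tH^0(L\Theta_2\G)&\longrightarrow&\tH^0(L\Lambda^2\G)\\
\downarrow&&\downarrow\\
T&\longrightarrow&T_P\;.
\end{array}
\end{equation}
The top arrow is onto by proposition \ref{prop-split}. So the bottom arrow is onto, and $c$ is injective.

{\bf Step 2: the formula on a manifold.} Take $\Theta=\Lambda^2$ in \eqref{eq-zigzag}. The map
$$\rho\epsilon^{-1}:H^0(\Lambda^2Z)\to H^0(L\Lambda^2\G)$$
is onto, since $H^1(\ker\rho)=0$. Its kernel lies in the image of $\Lambda^2Z^\emptyset$, since $\tH^0(\ker\rho)=0$. By \eqref{eq-red}, $T_P$ is the cokernel of $\Lambda^2Z^\emptyset\to H^0(L\Lambda^2\G)$.

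By naturality of products, this map sends $z\wedge z'$ to the product of the images of $z$ and $z'$ in $H^0(\cG)$. The map $H^0(Z)\to H^0(\cG)$ is onto, by the same argument with the identity functor. Moreover $H^0(Z)=Z^\emptyset$. Indeed $H^0(F)=F^\emptyset$, and a chain whose boundary vanishes at every vertex is a cycle. This proves theorem \ref{thm-manifold}.

{\bf Step 3: spheres.} Here the vertical arrows of \eqref{eq-square} are bijective, and the top arrow is $L_d\Theta_2\G\to L_d\Lambda^2\G$. By proposition \ref{prop-split}, this is the split surjection $W_2\to W_2/W_3$ in $H_{d+2}(K)$. We have $W_2=H_{d+2}(K)$, because $\G$ vanishes in degree $d+1$. Dualizing gives theorem \ref{thm-sphere}.

For theorem \ref{thm-formula}, use $\Lambda^2(V\oplus V')=\Lambda^2V\oplus(V\otimes V')\oplus\Lambda^2V'$. The summands coming from one cyclic group are given by \eqref{eq-DP} and lemma \ref{lm-cyclic}. A pair $i<j$ contributes
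$$H_d\big(\Z/N_i[d-p_i-1]\otimes^L\Z/N_j[d-p_j-1]\big)\;.$$
This is $\Z/\gcd(N_i,N_j)$ if $p_i+p_j$ is $d-2$ or $d-1$, and zero otherwise.

{\bf Step 4: nilpotency.} The image in $M$ of the $(k+1)$-st term of the lower central series of $\Phi$ is $I^{k-1}M$. So the character of a realization of class at most $k$ kills $I^{k-1}M$.

Let $E'\subset E$ be the subcomplex with terms $I^{k+1-j}\otimes\Lambda^jF$ for $j\ge2$, where $I^a=\Z[A]$ if $a\le0$. It maps onto the sheaf $I^{k-1}M$. Let $Q'$ be the kernel of this map, so that $Q^{(k+1)}\subset Q'\subset Q^{(2)}$. The terms of $E'$ are soft by proposition \ref{prop-delta}. Hence the connecting map
$$\tH^{-1}(I^{k-1}M)\to\tH^0(Q')$$
is onto. So every element in the image of $\tH^0(Q^{(k+1)})\to\tH^0(Q^{(2)})=T$ is represented in $I^{k-1}M$. By the naturality in proposition \ref{prop-descent}, this image is $W_{k+1}H_{d+2}(K)$. This proves theorem \ref{thm-class}.

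{\bf Step 5: the corollary.} The first assertion follows from theorem \ref{thm-sphere}. Put $n=d-p\ge2$. By \cite[12.1]{DP}, $L_mS^j(G[n])=0$ for $m<n+2j-2$. So only the weights $j$ with $2j\le p+4$ occur in $H_{d+2}(K)$, which gives (a).

For (b), put $j=\ell^r$, so that $d+2=n+2j-2$. The monomial $x^{d+2}y^j$ occurs in $\mathcal{P}_n$. It comes from the word $\sigma^{n-2}\gamma^r\sigma\sigma$ if $n\ge3$, and from $(x^2y)^j$ if $n=2$. The connectivity bound gives $\rho_{d+1,j}=0$, so $\rho_{d+2,j}>0$ by lemma \ref{lm-series}. Now apply theorem \ref{thm-class} with $k=j-1$ to a character which is nonzero on $W_j$.\qed

\subsection{Comparison with earlier work}

\subsubsection{General statistics}
We claim no novelty for the description of $T^*(m)$ by the cohomology of $K$, see \cite{KLXHC,Xue,YC}. We proved it here because we needed to follow the weight filtration through the isomorphism.

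Statistics can also be defined as the connected components of the group of realizations. For lattice models this gives the same group. Indeed $T$ is finite by \eqref{eq-square}, and the $M^v$ are torsion-free, so $T$ is the torsion subgroup of $M/M_\nl$.

\subsubsection{Pauli statistics}
Our results agree with the examples of \cite{Pauli}, and show that the patterns found there hold in all dimensions. The last line of the formula for $\Pi(N,p,d)$ accounts for fermionic loops, membranes and volumes. The third line shows that anyonic statistics in dimension $2p+2$ occur exactly for even $p$.

Particles for $d\ge2$ and loops for $d\ge3$ have only Pauli statistics, by corollary \ref{cor-list}(a). Loops in dimension two have no nonzero Pauli statistics. For particles in dimension one, the obstruction to being Pauli is $W_3H_3(K)=\Lambda^3G$. The case $\ell^r=3$ of corollary \ref{cor-list}(b) concerns membranes, and agrees with the observation in \cite{Pauli} that the Pontryagin statistics of \cite{Pontryagin} are not Pauli.

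\subsubsection{Beyond Pauli operators}
Stabilizer models for twisted quantum doubles at higher levels of the Clifford hierarchy are constructed in \cite{Clifford}. Constructions of this kind give upper bounds on the level that is needed. Theorem \ref{thm-class} gives lower bounds for hopping operators in every dimension. For $k\ge3$ we do not determine which statistics have a realization of class $k$.

\end{document}
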